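\documentclass[reprint,aps,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Bistability and closing of the Liouvillian gap in a strongly coupled driven dissipative spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the nearest-neighbour Ising limit of the driven dissipative spin-$1/2$ XXZ chain, with single-site decay as the only source of noise. When the drive $\Omega$ is large compared to the decay rate $\Gamma$, and the coupling $J$ is large compared to the drive, we prove that the infinite chain has an active steady state with close to half of its spins excited. A polarised state survives alongside it for a time at least of order $J/\sqrt{\Gamma\Omega^3}$. In the limit $J\to\infty$ both phases are steady states, and the Liouvillian gap of a ring of $N$ spins is at most $\Gamma e^{-N\Gamma/2\Omega}$. For $\Omega<\Gamma$ the limiting gap stays open at every $N$. The strongly coupled chain therefore has a true dissipative phase transition in one dimension.
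\end{abstract}
\maketitle

\section{Introduction}
Arrays of driven atoms that lose their excitations to an environment are among the simplest many-body systems far from equilibrium. Mean-field theory predicts that they have a rich set of steady states, including regions where a weakly excited and a strongly excited phase are bistable \cite{Lee2011,Ates2012,Wilson2016,Parmee2019}. A finite system normally has a single steady state, so bistability can only emerge in the thermodynamic limit, through a closing of the spectral gap of the Liouvillian. Whether this happens for short-range interactions is a long-standing question, particularly in one dimension where fluctuations are strongest.

The evidence for chains has been numerical. Parmee and Cooper \cite{Parmee2019} diagonalised XXZ rings of up to eight spins. They found enhanced fluctuations and a reduced gap in the mean-field bistable region, and left open whether the gap closes or saturates in larger systems. For the Ising chain, Ates \emph{et al.} \cite{Ates2012} found intermittent emission, and Rose \emph{et al.} \cite{Rose2016} found metastability and posed the same question about the gap. Matrix product simulations of longer chains at moderate coupling show a smooth crossover \cite{Landa2020}. Exact results are available for infinite-range interactions \cite{Roberts2023,Noachtar2026}.

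At strong coupling the Ising chain becomes a facilitated model, in which a spin flips only if exactly one of its neighbours is excited \cite{Ostmann2019,Bohm2026}. It is then a close relative of the quantum contact process \cite{Marcuzzi2016}, whose transition has been studied with tensor networks \cite{Carollo2019} and bootstrap bounds \cite{Cho2026}. For these chains, with purely coherent branching and spontaneous decay, we know of no earlier proof that an active steady state exists.

In this paper, we give such a proof for the Ising chain, uniformly in the coupling. It implies that the relaxation time of the infinite chain diverges with the coupling, and that the gap of the strongly coupled chain closes exponentially in $N$. The physical mechanism is that moving domain walls destroy magnetic order \cite{Sachdev1997}, so decay keeps finding excited spins and keeps making new walls. Weakly dissipative chains are usually treated by assuming a generalised Gibbs ensemble \cite{Lange2018,Lumia2024}, which we do not do. We borrow the strategy of one-block and two-block estimates from classical hydrodynamic limits \cite{GPV1988}, and that of comparing a rescaled process to oriented percolation from Ref.~\cite{DN1994}. Here the process that percolates is the record of emitted photons.

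The paper is arranged as follows. Sec.~\ref{model} sets up the model, Sec.~\ref{mf} recalls its mean-field phases and Sec.~\ref{results} states our results. The active phase is constructed in Secs.~\ref{local}--\ref{record} and the polarised phase is treated in Sec.~\ref{polar}. We discuss the scope of the results in Sec.~\ref{disc} and conclude in Sec.~\ref{conc}.

\section{Model}\label{model}
We consider two-level systems on a ring of $N$ sites, or on the infinite chain, obeying
\begin{align}
\frac{d\rho}{dt}&=-\ii[H,\rho]+\Gamma\sum_j\Big(\sigma_j^-\rho\sigma_j^+-\tfrac12\{n_j,\rho\}\Big),\\
H&=\frac{\Omega}{2}\sum_jX_j-\frac J2\sum_jZ_jZ_{j+1}.
\end{align}
Here $X,Y,Z$ are Pauli operators and $n_j=(1+Z_j)/2$. This is the chain of Ref.~\cite{Parmee2019} with nearest-neighbour coupling, no XY interaction and zero detuning, and is the model of Refs.~\cite{Ates2012,Rose2016}. We write
\begin{equation}
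\Lambda=\Omega/\Gamma,\qquad g=\Omega/J,
\end{equation}
and denote the Heisenberg generator by $\mathcal L=\ii[H,\cdot\,]+\Gamma\mathcal D$. Listing its eigenvalues with multiplicity in order of increasing $|\mathrm{Re}\,\lambda|$, from $\lambda_0=0$, the gap is $\gamma_N=|\mathrm{Re}\,\lambda_1|$. The letters $C$ and $c$ stand for positive constants.

The Ising term is $JW$ up to a constant, where $W=\sum_jw_j$ counts the domain walls $w_j=(1-Z_jZ_{j+1})/2$. We call an operator charged if it changes $W$. As $J\to\infty$ the charged parts of the generator average out. The Hamiltonian becomes $\Omega H_0$, with
\begin{equation}\label{H0}
H_0=\frac12\sum_jX_jP_j,\qquad P_j=\frac{1-Z_{j-1}Z_{j+1}}{2},
\end{equation}
and each $\sigma^-_j$ splits into three jump operators, one for each number of excited neighbours. We refer to this model as $J=\infty$. On a ring, $\av{n_j(t)}$ and $\gamma_N$ converge to their $J=\infty$ values by finite-dimensional perturbation theory \cite{Kato}. At $J=\infty$ the vacuum $\omega_0$, in which no spin is excited, is a steady state.

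The walls are fermions. With $\xi_j=Z_j\prod_{i<j}X_i$, $\zeta_j=Y_j\prod_{i<j}X_i$ and $c_j=(\zeta_j-\ii\xi_{j+1})/2$, we have
\begin{equation}
w_j=c_j^\dagger c_j,\qquad X_j=(c^\dagger_{j-1}-c_{j-1})(c_j+c_j^\dagger).
\end{equation}
We call an operator even or odd according to its parity under the spin flip $\prod_jX_j$. The even local operators are exactly the even polynomials in the fermions. Conjugation by the odd operator $Z_j$ changes the sign of $c_i$ for $i\ge j$. The dynamics $\tau_t$ generated by $H_0$ is free hopping, with dispersion $\cos k$ and velocity $v(k)=-\sin k$. At finite $J$, $H$ is diagonalised by quasiparticles $\eta_k$ of energy $\mathcal E(k)=(J^2+\Omega^2+2J\Omega\cos k)^{1/2}$ \cite{Pfeuty1970}. As $g\to0$, $\eta_j\to c_j$ with exponentially decaying tails, and $(\mathcal E-J)/\Omega\to\cos k$ with all derivatives.

We will count photons. A counter is a classical register that goes up by one at each jump in a given set of sites and window of time. It does not alter the dynamics of the spins.

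Finally, in the interaction picture of $JW$ the drive and decay are three-site terms of strength $O(\Omega)$, provided $\Gamma\le\Omega$. The Lieb--Robinson bound for Lindblad dynamics \cite{NVZ2011,Barthel2012} then gives
\begin{equation}\label{LR}
\|[A(t),B]\|\le C|\Sigma|\,\|A\|\,\|B\|\,e^{C\Omega t-d},
\end{equation}
with $C$ independent of $J$ and $N$. Here $A$ acts on a set of sites $\Sigma$ and their counters, and $B$ acts on one site at distance $d$ from $\Sigma$. For $|\Sigma|=O(\Lambda)$ and $\Gamma t\le21$, we may therefore switch off the drive and decay further than $C_0\Lambda$ from $\Sigma$, where $C_0$ is an absolute constant. The error is exponentially small in $\Lambda$. We call the region that is left on a box.

\section{Mean-Field Phase Diagram}\label{mf}
For a uniform product state, the steady magnetisation $z=\av{Z_j}$ solves \cite{Ates2012}
\begin{equation}
16J^2z^2(1+z)+(\Gamma^2+2\Omega^2)z+\Gamma^2=0 .
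\end{equation}
For $\Gamma\ll\Omega\ll J$ there is a polarised solution with $z\approx-1$. An active solution with $z\approx0$ also exists when $\Omega^2\gtrsim4J\Gamma$. These are the $U_1$ and $U_2$ phases of Ref.~\cite{Parmee2019}. Mean-field theory thus predicts that the active phase disappears if $J$ is increased at fixed drive. We will see that the quantum chain keeps it.

\section{Quantum Phase Diagram}\label{results}
Let $\bar n(t)$ be the excitation density averaged over the times from $t$ to $t+1/\Gamma$. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For each $0<\epsilon<1/4$ there is a $\Lambda_0$ such that the following hold whenever $\Omega\ge\Lambda_0\Gamma$ and $\Lambda_0\Omega\le J\le\infty$.}

\emph{(i) A ring of $N\ge\Lambda_0\Lambda$ spins, started in the maximally mixed state, has}
\begin{equation}
|\bar n(t)-\tfrac12|\le\epsilon\quad\text{for}\quad 10\le\Gamma t\le e^{N/4\Lambda}.
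\end{equation}
\emph{The infinite chain has a translation-invariant steady state with $|\av{n_j}-\frac12|\le\epsilon$.}

\emph{(ii) For finite $J$, the infinite chain has an initial state for which, at all times,}
\begin{equation}\label{life}
\av{n_j(t)}\le C\,(\Omega/J)^2\,(1+\Gamma\Omega t^2).
\end{equation}

\emph{(iii) For $N\ge\Lambda_0\Lambda$,}
\begin{equation}\label{gap}
\lim_{J\to\infty}\gamma_N\le\Gamma e^{-N/2\Lambda}.
\end{equation}

\emph{If instead $\Omega<\Gamma$, then $\lim_{J\to\infty}\gamma_N\ge(\Gamma-\Omega)/2$ for every $N$, and the vacuum is the only steady state of the infinite chain at $J=\infty$.}
\medskip

By (i) and (ii), the infinite chain remembers its initial state for a time at least of order $J/\sqrt{\Gamma\Omega^3}$. At $J=\infty$ it has one steady state at weak drive and at least two at strong drive.

The weak-drive statement is quick to check. At $J=\infty$,
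\begin{equation}
\frac{d\av{n_j}}{dt}=-\Gamma\av{n_j}+\frac\Omega2\av{Y_jP_j},
\end{equation}
and $|\av{Y_jP_j}|\le\av{P_j}\le\av{n_{j-1}+n_{j+1}}$. Hence $\av{n_j}\le e^{-(\Gamma-\Omega)t}$ for every initial state. On a ring, the trace distance to the vacuum is then at most $2\sqrt N e^{-(\Gamma-\Omega)t/2}$, which bounds the gap.

\section{Local Steady States}\label{local}
In this section and the next we work on the infinite chain. We follow an arbitrary sequence of parameters and initial states with $\Lambda\to\infty$ and $g\to0$, and $o(1)$ refers to this limit. We use the rescaled position $x=j/\Lambda$ and time $s=\Gamma t\le21$, and write $\mathcal G=\mathcal L/\Gamma$, with any counters included.

We call a positive operator $G(s)$, which may depend on the counters, a weight if two conditions hold. First, $\|G\|$ and $\|(\partial_s+\mathcal G)G\|$ stay bounded. Second, $\sup_j\|[G,O_j]\|\to0$ for each local $O$, where $O_j$ is $O$ translated by $j$. For a smooth, compactly supported $\theta(x,s)\ge0$, let
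\begin{equation}\label{nu}
\nu(O)=\lim\int ds\,\frac1\Lambda\sum_j\theta(j/\Lambda,s)\,\av{G(s)O_j}.
\end{equation}
We pass to a subsequence along which these limits exist. The integrand is bounded, so $\theta$ may also be cut off sharply. The functional $\nu$ is positive and translation invariant. Let $E_R$ project onto no excitations within distance $R$ of the origin, and let $\nu(E)=\lim_{R\to\infty}\nu(E_R)$.

We now show that only the vacuum can carry magnetic order.

\medskip\noindent\textbf{Lemma 1.} \emph{For every odd local operator $O$,}
\begin{equation}\label{dich}
\nu(O)=\omega_0(O)\,\nu(E).
\end{equation}

This does not follow from the Hamiltonian alone, which has ordered eigenstates with a finite density of walls \cite{Iadecola2020}. These will be excluded because decay would produce entropy from them at an infinite rate.

\emph{Proof.} The claim is linear in $G$, and $G=(G+1)-1$, so we may assume $G\ge1$.

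We first show that $\nu$ is stationary. For any local $A$,
\begin{equation}
\frac{d}{ds}\av{GA_j}=\frac1\Gamma\av{G\,\ii[H,A_j]}+O(1).
\end{equation}
Integrating by parts, the average of $\ii[H,A]$ in Eq.~\eqref{nu} is $O(\Gamma)$. Dividing by $J$ gives $\nu([W,A])=0$, so $\nu$ vanishes on charged operators. If $A$ commutes with $W$ we may divide by $\Omega$ instead, and find $\nu([H_0,A])=0$. For charged $A$ this holds already. Thus $\nu$ is invariant under $\tau_t$.

Next we use the entropy $S$ of a box of $O(\Lambda)$ sites around the support of $\theta$. Put $\rho_j=\sigma_j^-\rho\sigma_j^+$. Jensen's trace inequality for the contraction $\sigma_j^-$ \cite{Hansen2003} gives $\Tr\rho_j\ln\rho_j\le\Tr n_j\rho\ln\rho$, so
\begin{equation}
\frac{dS}{ds}=\sum_j\Tr(n_j\rho-\rho_j)\ln\rho\ \ge\ \sum_jD(\rho_j\|\rho),
\end{equation}
where $D(A\|B)=\Tr A(\ln A-\ln B)$. Singular initial states are covered by continuity of the bound below. Let $0\le Q\le1$ and $\kappa\ge0$. Monotonicity of $D$ under the measurement $\{Q,1-Q\}$, with $a\ln(a/b)\ge\kappa a-e^\kappa b$, gives
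\begin{equation}
D(\rho_j\|\rho)\ge\kappa\Tr Q\rho_j-e^\kappa\Tr Q\rho-1 .
\end{equation}
The entropy changes by at most $O(\Lambda)$. Taking for $Q$ the translates of a local operator, and $Q=0$ away from the support of $\theta$, we obtain
\begin{equation}\label{ent}
\kappa\,\nu(\sigma_0^+Q\sigma_0^-)\le C\,[e^\kappa\nu(Q)+1]
\end{equation}
for $G=1$. For any other weight $G\ge1$, $\nu$ lies between constant multiples of this functional, so Eq.~\eqref{ent} holds for it too.

Let $\Psi$ be the GNS vector of $\nu$, let $\mathcal M$ be the von Neumann algebra generated by the local operators, and let $\mathcal Z$ be its centre \cite{BR}. Eq.~\eqref{ent} and Kaplansky's density theorem imply
\begin{equation}\label{reg}
B\in\mathcal M,\ B\Psi=0\quad\Longrightarrow\quad B\sigma_0^-\Psi=0 .
\end{equation}

We may take $O$ to be Hermitian. Average it first over space and then over $\tau_t$. By the mean ergodic theorem and locality, the averages converge strongly to an operator $m\in\mathcal Z$ that is invariant under both. Fix $\delta>0$, and let $\Pi$ be the spectral projector of $m$ on $m>\delta$. The product of $m$ with an odd operator is a limit of even operators, so the even operators are weakly dense in $\Pi\mathcal M$. Our aim is to show that
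\begin{equation}
\Phi\equiv\Pi\sigma_0^-\Psi=0 .
\end{equation}

Fix a velocity $u$. Let $\beta_u$ be the automorphism of the even operators that multiplies $c_k$ by $\mathrm{sgn}[v(k)-u]$. Write $O=Z_0O'$ with $O'$ even. As $t\to\infty$, $\tau_t(O'_{\lfloor ut\rfloor})$ commutes asymptotically with every even operator, because free wave packets spread. Conjugation by $\tau_t(Z_{\lfloor ut\rfloor})$ changes the sign of the fermions that lie on one side of $\lfloor ut\rfloor$ at time $t$. It converges to $\beta_u$, because position divided by $t$ converges to $v(k)$.

Now take a finite average of space-time translates of $O$ that approximates $m$ on $\Psi$, and translate it by $(\lfloor ut\rfloor,t)$. Since $m$ and $\Psi$ are invariant, the approximation is equally good for every $t$. Take weak limit points, first as $t\to\infty$ and then as the approximation improves. This gives a Hermitian $\Theta_u\in\mathcal M$ with
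\begin{equation}
\Theta_u\Psi=m\Psi,\qquad\Theta_uA=\beta_u(A)\Theta_u
\end{equation}
for all even $A$. Therefore $U_u=\Pi m^{-1}\Theta_u$ maps $A\Pi\Psi$ to $\beta_u(A)\Pi\Psi$, and is a Hermitian unitary on the range of $\Pi$. It fixes $\Pi\Psi$, so by Eq.~\eqref{reg} it also fixes $\Phi$.

Divide the velocities into $l$ equal intervals. Products of the $U_u$ implement every transformation $c_k\to e(k)c_k$ with $e=\pm1$ constant on each interval, since an overall sign has no effect on even operators. Average over independent, uniformly random signs. The result is a contraction that fixes $\Phi$ and maps $A\Pi\Psi$ to $A_l\Pi\Psi$, where $A_l$ is the average of the transformed $A$.

Let $A$ be a product of an even number of fermion operators with wavefunctions $f_i$. The commutator of the transformed $A$ with a fermion operator of wavefunction $f$ is bounded by $C\sum_i|\av{f,ef_i}|$. The mean square of $\av{f,ef_i}$ is at most $\|f\|^2$ times the largest weight of $f_i$ in a single interval, and so vanishes as $l\to\infty$. Hence every weak limit point of $\Pi A_l$ lies in $\mathcal Z$. Approximating $\Phi$ by vectors $A\Pi\Psi$, with $A$ an even polynomial, we conclude that $\Phi$ lies in the closure $\mathcal K$ of $\mathcal Z\Pi\Psi$.

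It follows that $\sigma_0^-$ maps $\mathcal K$ into itself. There it commutes with $\mathcal Z$, which has a cyclic vector and is therefore maximal abelian. So $\sigma_0^-$ is normal on $\mathcal K$. It is also nilpotent, so it vanishes on $\mathcal K$, and $\Phi=0$.

The same argument applies to $m<-\delta$ and to every site. Thus $m\Psi=Em\Psi$, where $E$ is the strong limit of $E_R$. As $m$ is central, $\nu(O)=\av{\Psi,m\Psi}=\av{\Psi,EmE\Psi}$. The vacuum is invariant under translations and $\tau_t$, so $EmE=\omega_0(O)E$, which proves Eq.~\eqref{dich}.\hfill$\square$

\medskip
Lemma 1 closes the equations for the walls. Acting one site at a time, $\mathcal D$ multiplies $X$ and $Y$ by $-1/2$ and replaces $Z$ by $-Z-1$. On an even operator $A$, the terms that replace $Z$ by $-1$ are odd. Let $\mathcal D_eA$ be the rest. Since $\omega_0(\mathcal DA)=0$, Lemma 1 gives
\begin{equation}
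\nu(\mathcal DA)=\nu(\mathcal D_eA)-\omega_0(\mathcal D_eA)\,\nu(E).
\end{equation}
For $r\ge1$, $c_j^\dagger c_{j+r}$ is a combination of the strings $ZX^{r-1}Y$, $YX^{r-1}Z$, $ZX^rZ$ and $YX^{r-2}Y$, the last being just $X$ if $r=1$. They decay under $\mathcal D_e$ at the rates $1+r/2$, $1+r/2$, $2+r/2$ and $r/2$. This gives
\begin{equation}
\mathcal D_e\,c_j^\dagger c_{j+r}=-(1+\tfrac r2)c_j^\dagger c_{j+r}+\tfrac12(c_j^\dagger c^\dagger_{j+r}-c_jc_{j+r}),
\end{equation}
where the last term is charged. Also $\mathcal D_ew_j=1-2w_j$. Hence
\begin{equation}\label{kin}
\begin{split}
\nu(\mathcal D\,c_0^\dagger c_r)&=-(1+|r|/2)\,\nu(c_0^\dagger c_r),\quad r\ne0,\\
\nu(\mathcal D\,w_0)&=\nu(1-E-2w_0).
\end{split}
\end{equation}

\section{Spreading of the Active Phase}\label{spread}
By Eq.~\eqref{kin}, walls are created wherever the chain is not in the vacuum. We next show that patches of vacuum cannot persist where the coarse-grained wall density is positive. Let $\psi\ge0$ be smooth and even, with unit integral and support in $[-1,1]$. Let $\varrho_R(j)=\sum_yp_R(y)w_{j+y}$, where $p_R(y)\propto\psi(y/R)$ is normalised to one.

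\medskip\noindent\textbf{Lemma 2.} \emph{For each $\theta$, the average}
\begin{equation}\label{twoblock}
\int ds\,\frac1\Lambda\sum_j\theta(j/\Lambda,s)\,\big\langle[\varrho_R(j)-\varrho_{L\Lambda}(j)]^2\big\rangle
\end{equation}
\emph{tends to zero if we take $\Lambda\to\infty$, then $R\to\infty$, then $L\to0$.}

\emph{Proof.} This is a form of velocity averaging \cite{GLPS1988}, which we obtain from a two-particle virial identity of the kind used in Ref.~\cite{PV2009}. Let $h$ be the autocorrelation of $p_R-p_{L\Lambda}$. Up to $O(L)$, Eq.~\eqref{twoblock} equals $\mathcal I[w,w]$, where
\begin{equation}
\mathcal I[f,f']=\int\frac{ds}{\Lambda}\sum_{j,l}\theta(j/\Lambda,s)\,h(j-l)\av{f_jf'_l}.
\end{equation}
We have $\sum h=0$, $\sum|h|\le4$ and $\sum|\nabla h|=O(1/R)$, and $h$ vanishes beyond $2L\Lambda$. Its partial sums $\tilde h$ are therefore bounded by $4$ and have the same range.

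Choose smooth real functions $\chi_a(k)$ with $\sum_a\chi_a^2=1$, such that $v(k)$ is within $\delta$ of a constant $v_a$ on the support of $\chi_a$. Let $\eta_j^a$ be $\eta_j$ with its Fourier components multiplied by $\chi_a$. Then $f^a_j=\eta_j^{a\dagger}\eta^a_j$ has norm $\mu_a=\int\chi_a^2\,dk/2\pi$, and $\sum_a\mu_a=1$.

A fermion bilinear whose smooth kernel vanishes at equal momenta is the lattice gradient of a bounded bilinear. Such gradients contribute $O(1/R)$ to $\mathcal I$, by summation by parts. Up to gradients and $o(1)$, we have $\sum_af^a_j=w_j$. Likewise,
\begin{equation}
\ii[H,f_j^a]=\Omega\,(\mathcal J^a_j-\mathcal J^a_{j+1}),
\end{equation}
where, up to a gradient and $o(1)$, the current $\mathcal J_j^a$ differs from $v_af^a_j$ by an operator of norm at most $\delta\mu_a$.

Now integrate over $s$ the equation of motion of
\begin{equation}
\frac1{\Lambda^2}\sum_{j,l}\theta(j/\Lambda,s)\,\tilde h(j-l)f_j^af_l^b .
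\end{equation}
This operator has norm $O(L)$. The boundary terms, the dissipator and the derivatives of $\theta$ each contribute $O(L)$. In the remaining Hamiltonian terms, summation by parts turns $\tilde h$ into $h$. Therefore
\begin{equation}
|v_a-v_b|\,\big|\mathcal I[f^a,f^b]\big|\le C\delta\mu_a\mu_b+C_\delta(L+1/R)+o(1).
\end{equation}
We use this when $|v_a-v_b|\ge\sqrt\delta$, and the trivial bound $C\mu_a\mu_b$ otherwise. The total weight $\sum\mu_a\mu_b$ of the latter pairs vanishes with $\delta$, since $v(k)=v(k')$ only on a set of measure zero. Summing over $a,b$ and letting $\delta\to0$ last proves the lemma.\hfill$\square$

\medskip
We call an interval of between $\Lambda$ and $2\Lambda$ sites a block. A block is lit during a window of duration $1/\Gamma$ if it emits at least $1/2-\epsilon$ photons per site in that window, and is dark otherwise.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $I$ and $I'$ be equal or adjacent blocks, and let $10\le T\le20$. The probability that $I$ is lit during $0\le s\le1$ and $I'$ is dark during $T\le s\le T+1$ tends to zero. If the initial state is maximally mixed, the probability that $I'$ is dark during $T\le s\le T+1$ tends to zero.}

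\emph{Proof.} For a real smooth function $\varphi(x,k)=\sum_r\varphi_r(x)e^{\ii kr}$, compactly supported in $x$, define
\begin{equation}
F_\varphi=\frac1\Lambda\sum_{j,r}\varphi_r\Big(\frac{j+r/2}{\Lambda}\Big)\eta_j^\dagger\eta_{j+r}.
\end{equation}
We need three properties of these bounded operators. First, a Taylor expansion gives
\begin{equation}
\Gamma^{-1}\ii[H,F_\varphi]=F_{v\partial_x\varphi}+o(1).
\end{equation}
Second, their commutators with one another and with local operators are $O(1/\Lambda)$. So $e^{-\kappa F_\varphi}$ is a weight, and $\mathcal G$ acts on it by the chain rule up to $o(1)$. Third, $F_\varphi\ge-o(1)$ if $\varphi\ge0$. To see this, note that for real $\chi$ the one-particle matrix of $\chi^2$ is the square of that of $\chi$, up to $O(1/\Lambda)$. Apply this to $\chi=b(x)\sqrt{\varphi+\delta}$, where the cutoff $b$ equals one on the support of $\varphi$, and let $\delta\to0$.

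Fix a point $(x_0,s_0)$ in $I'\times[T,T+1]$, and $0<L\le1$. Let $y_u$ be the symmetric L\'evy process on the circle with jump measure $\cot^2(k/2)\,dk/8\pi$. Its generator multiplies $e^{\ii kr}$ by $-(|r|/2-1/4)$ for $r\neq0$. With $\psi_L(x)=\psi(x/L)/L$, put
\begin{equation}
\begin{split}
\varphi(x,k,s)={}&e^{-5(s_0-s)/4}\\
&\times\mathbb E\,\psi_L\Big(x-x_0+\int_0^{s_0-s}\!v(k+y_u)\,du\Big).
\end{split}
\end{equation}
This function is smooth in $(x,k)$ and non-negative. It solves the backward equation
\begin{equation}\label{back}
(\partial_s\varphi+v\partial_x\varphi)_r=
\begin{cases}(1+|r|/2)\,\varphi_r,&r\ne0,\\ (5/4)\,\varphi_0,&r=0.\end{cases}
\end{equation}

We claim that its average over $k$ satisfies
\begin{equation}\label{doeblin}
\varphi_0(x,s)\ge c_0\quad\text{on}\quad I\times[0,1],
\end{equation}
with $c_0>0$ independent of $L$, $x_0$ and $s_0$. For a given path $y$, the integral of $v$ equals $-a\sin(k+k_0)$, where $a=|\int e^{\ii y_u}du|\le21$. For uniformly distributed $k$, this has density at least $1/\pi a$ on $(-a,a)$. With positive probability $|y_u|\le\pi/6$ throughout. Then $a>7$, since $s_0-s\ge9$, while $|x-x_0|+L\le5$. This proves Eq.~\eqref{doeblin}.

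Let $K$ count the photons from $I$ during $0\le s\le1$, stopping when $I$ becomes lit. With $F=F_{\varphi(s)}$, consider the weight
\begin{equation}
G=\exp\Big[-\kappa F+\frac{\kappa c_0K}{4\Lambda}\Big],\qquad0\le s\le s_0 .
\end{equation}
In the time integral of $\av{G(\partial_s+\mathcal G)F}$, the terms with $r\ne0$ cancel by Eqs.~\eqref{kin} and \eqref{back}. Taking $\theta=\varphi_0$ in Eq.~\eqref{nu}, what remains is
\begin{equation}
\nu(1-E-\tfrac34w_0)\ge\tfrac14\nu(1-E)\ge\tfrac14\nu(n_0).
\end{equation}
This lowers $\av G$ by at least $\kappa\nu(n_0)/4$. The counter raises $\av G$ at a rate of at most $(\kappa c_0/4\Lambda)\sum_{j\in I}\av{Gn_j}+o(1)$, and only for $s\le1$. By Eq.~\eqref{doeblin} the decrease dominates, so
\begin{equation}
\av{G(s_0)}\le\av{G(0)}+o(1)\le1+o(1).
\end{equation}
At $s=s_0$ we have $F=\varrho_{L\Lambda}(\lfloor\Lambda x_0\rfloor)+o(1)$, and $K\ge\Lambda/4$ if $I$ is lit. By Markov's inequality,
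\begin{equation}\label{pos}
\mathrm{Prob}\big(I\text{ lit},\ \varrho_{L\Lambda}\le c_0/32\big)\le e^{-\kappa c_0/32}+o(1).
\end{equation}
As $\kappa$ is arbitrary, this probability tends to zero.

Let $\mathbf 1_I$ be the indicator that $I$ is lit. It commutes with $E_R$ and the wall densities, and $E_{R+1}\varrho_R=0$. Outside the event in Eq.~\eqref{pos}, we therefore have
\begin{equation}
\mathbf 1_IE_{R+1}\le(32/c_0)^2(\varrho_R-\varrho_{L\Lambda})^2 .
\end{equation}
Lemma 2 now shows that $\nu(E)=0$ for every weight $G\le\mathbf 1_I$ and every $\theta$ supported in $I'\times[T,T+1]$. Lemma 1 with $O=Z_0$ then gives $\nu(n_0)=\nu(1)/2$.

Finally, let $K'$ count the photons from $I'$ during $T\le s\le T+1$, and take $G=\mathbf 1_Ie^{-\kappa K'/\Lambda}$. Then
\begin{equation}
\frac{d\av G}{ds}=-\frac\kappa\Lambda\sum_{j\in I'}\av{Gn_j}+o(1).
\end{equation}
In the limit each $n_j$ may be replaced by $1/2$, so $\av{G(T+1)}\le e^{-\kappa|I'|/2\Lambda}+o(1)$. The probability that $I$ is lit and $I'$ is dark is thus at most $e^{-\kappa\epsilon}+o(1)$, for every $\kappa$.

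For the maximally mixed state, omit the counter $K$. The variance of $F(0)$ is $O(1/\Lambda)$, and its mean tends to $\frac12\int\varphi_0\,dx\ge c_0/2$. Hence $\av{G(s_0)}\le e^{-\kappa c_0/2}+o(1)$. Eq.~\eqref{pos} then holds without the condition on $I$, and the rest of the proof is unchanged.\hfill$\square$

\section{Photon Record and Liouvillian Gap}\label{record}
Lemma 3 holds along every sequence. Given $p_0>0$, its probabilities are therefore below $p_0$, uniformly in the initial state, once $\Lambda$ and $1/g$ exceed some $\Lambda_0$. By Eq.~\eqref{LR} the same is true in a box.

We now divide a ring into $M\ge N/2\Lambda$ blocks. Let the cell $(i,r)$ be block $i$ during the window $rT\le s\le rT+1$, for rows $r\ge1$. Its parents are $(i-1,r-1)$ and $(i,r-1)$. We regard every cell of row $0$ as lit, and start from the maximally mixed state. A cell is faulty if it is dark although one of its parents is lit. We first show that, for any set $\mathcal A$ of cells,
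\begin{equation}\label{faults}
\mathrm{Prob}(\text{all cells of }\mathcal A\text{ are faulty})\le p^{|\mathcal A|},
\end{equation}
where $p$ can be made as small as we like by increasing $\Lambda_0$. If $\mathcal A$ lies in rows $r\ge r_0\ge2$, the bound also holds conditionally on the record before $s=(r_0-1)T$.

Consider $l$ cells in one row whose boxes, with the two sites adjoining each box, are disjoint. Let $A_b(s)$ be the indicator of the fault in box $b$, evolved backwards with the dynamics of that box. All Ising terms are kept in this dynamics, and $A_b$ acts only on the box and its two adjoining sites. The full generator acting on $A_b$ thus differs from that of the box only by the drive and decay on those two sites. By Eq.~\eqref{LR}, the difference is a Hermitian operator of norm at most $\delta_\Lambda$, with $\delta_\Lambda\to0$. Each factor of
\begin{equation}
B(s)=\prod_b\,[A_b(s)+p_0]
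\end{equation}
is at least $p_0$, and the factors have disjoint supports. Hence
\begin{equation}\label{mult}
(\partial_s+\mathcal G)B\le(l\delta_\Lambda/p_0)\,B .
\end{equation}
At the start of the previous row the counters are zero, and Lemma 3 for the two parents gives $A_b\le2p_0$. For the first row, the expectation of $B$ factorises and the second part of Lemma 3 applies. Once $21\delta_\Lambda\le p_0$, the probability of all $l$ faults is therefore at most $(3ep_0)^l$.

Faults in different rows of the same parity involve disjoint intervals of time, so these bounds multiply by the Markov property. Any set $\mathcal A$ contains a fixed fraction of cells whose rows have the same parity and whose boxes, within each row, are disjoint. This proves Eq.~\eqref{faults}.

The rest is the contour argument for oriented percolation \cite{Durrett1984}. Draw the cell $(i,r)$ at horizontal position $2i-r$, and join it to its parents by edges, which are closed if the cell is faulty. A cell that can be reached from row $0$ by an upward path of open edges is lit. Suppose a cell is dark. The set of cells from which it can be reached is then separated from row $0$ by a circuit in the dual lattice. Traversed with this set on its left, the circuit crosses a closed edge at every rightward step. It either surrounds the cell or winds to the right around the ring, so at least half of its steps are rightward. A circuit of length $\ell$ thus requires at least $\ell/4$ faults, and a winding circuit has $\ell\ge2M$.

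Let $\mathcal F_r$ be the event that there is no such winding circuit with all its required faults in rows up to $r$. It is certain for $r\le0$. We claim that
\begin{equation}\label{LLL}
\mathrm{Prob}(\mathcal F_r\,|\,\mathcal F_{r-1})\ge1-q,\qquad q=e^{-M}.
\end{equation}
We argue by induction, as in the Lov\'asz local lemma \cite{EL1975}. There are at most $2M3^\ell$ winding circuits of length $\ell$ whose highest fault is in row $r$. Their faults lie in rows $r-\ell$ and above, so Eq.~\eqref{faults} holds conditionally on $\mathcal F_{r-\ell-2}$. By the induction hypothesis, $\mathrm{Prob}(\mathcal F_{r-1}|\mathcal F_{r-\ell-2})\ge(1-q)^{\ell+1}$. The conditional probability that $\mathcal F_r$ fails is therefore at most
\begin{equation}
\sum_{\ell\ge2M}2M\,3^\ell p^{\ell/4}(1-q)^{-\ell-1},
\end{equation}
which is less than $q$ for small $p$. This proves Eq.~\eqref{LLL}, and so $\mathrm{Prob}(\mathcal F_r)\ge(1-q)^r$.

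At most $\ell3^\ell$ circuits of length $\ell$ surround a given cell. Hence
\begin{equation}\label{dark}
\mathrm{Prob}\big((i,r)\text{ is dark}\big)\le rq+\sum_{\ell\ge4}\ell\,3^\ell p^{\ell/4}.
\end{equation}
Any $\Gamma t\ge10$ can be written as $rT$ with $10\le T\le20$. For $\Gamma t\le e^{N/4\Lambda}$ and $N\ge\Lambda_0\Lambda$, the right side of Eq.~\eqref{dark} is at most $\epsilon$ if $\Lambda_0$ is large. The mean number of photons per site in a cell is $\bar n(t)$, so $\bar n(t)\ge(1/2-\epsilon)(1-\epsilon)$. For the upper bound, Lemma 1 with $G=1$ gives $\nu(Z_0)=-\nu(E)\le0$ for every initial state. Applied to the state at time $t$, with Eq.~\eqref{LR}, this gives $\bar n(t)\le1/2+\epsilon$.

Renaming $\epsilon$, we have proved statement (i) for rings at finite $J$. The bounds are uniform in $J$, so they pass to $J=\infty$. Letting $N\to\infty$, they hold on the infinite chain for all $\Gamma t\ge10$. Any limit point of the time-averaged state is then a translation-invariant steady state with the stated density.

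To bound the gap, take $T=10$. If a whole row were dark, it would be separated from row $0$ by a winding circuit. So on $\mathcal F_r$ at least one photon is emitted in row $r$, and
\begin{equation}
N\bar n(10r/\Gamma)\ge(1-q)^r\quad\text{for all }r\geq1 .
\end{equation}
This too passes to $J=\infty$. There the vacuum is a steady state, so the density decays at least as fast as $e^{-\gamma t}$, up to a constant, for any $\gamma<\gamma_N$. Hence $\gamma_N\le-\Gamma\ln(1-q)/10\le\Gamma e^{-M}$, which proves statement (iii).

\section{Lifetime of the Polarised Phase}\label{polar}
It remains to prove statement (ii). Let $\omega_H$ be the ground state of the infinite chain with negative magnetisation. The exact solution \cite{Pfeuty1970} gives $\av{Z}=-(1-g^2)^{1/8}$, $\av{Y}=0$ and $\av{X}=-g/2+O(g^3)$. Thus $b=\av{\sigma^-}$ is real and $O(g)$, and
\begin{equation}\label{gs}
\av{n}=O(g^2),\qquad\av{(\sigma^+-b)(\sigma^--b)}=O(g^4).
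\end{equation}
Let $d_j(A)$ be the norm of the difference between $A$ and its normalised partial trace over site $j$. The decay on site $j$ acts as $\mathcal D_jA=\frac12(\sigma_j^+[A,\sigma_j^-]+[\sigma_j^+,A]\sigma_j^-)$. By Eq.~\eqref{gs} and the Cauchy--Schwarz inequality,
\begin{equation}
\Gamma\omega_H(\mathcal D_jA)=\frac{\Gamma b}{2}\,\omega_H(\ii[Y_j,A])+O(\Gamma g^2)\,d_j(A).
\end{equation}
To this order, decay acts as a field $\Gamma b/2$ along $Y$.

We cancel this field by rotating every spin through a small angle $\vartheta$ about the $X$ axis. In the rotated frame, $H$ gains the term $-\frac12J\vartheta\sum_jY_j(Z_{j-1}+Z_{j+1})$, and local terms of size $O(J\vartheta^2)$. In $\omega_H$ we may replace $Z_{j\pm1}$ by $-1$, at a cost $O(J\vartheta g)$ per site by Eq.~\eqref{gs}. This leaves a field $J\vartheta$ along $Y$, so we choose $\vartheta=-\Gamma b/2J$. The rotation also changes each dissipator by $O(\Gamma\vartheta)$. All of these errors are $O(\Gamma g^2)$, and $\omega_H([H,A])=0$. The rotated state $\omega$ therefore obeys
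\begin{equation}
|\omega(\mathcal LA)|\le C\Gamma g^2\sum_jd_j(A).
\end{equation}
Take $A=e^{t\mathcal L}n_0$, for which Eq.~\eqref{LR} gives $\sum_jd_j(A)\le C(1+\Omega t)$. Integrating from the initial density $O(g^2)$, and using $\Gamma t\le1+\Gamma\Omega t^2$, gives Eq.~\eqref{life}. This completes the proof of the theorem.

\section{Discussion}\label{disc}
We can now compare the quantum and mean-field phase diagrams for $\Gamma\ll\Omega\ll J$. In the mean-field bistable region, the active branch corresponds to a true steady state of the infinite chain. The polarised branch lives much longer than a single excitation when $\Omega\ll J^{2/3}\Gamma^{1/3}$, which includes part of that region. For $\Omega^2\ll J\Gamma$ mean-field theory has no active branch, but the quantum chain still does. The chain becomes exactly bistable at $J=\infty$, where mean-field theory predicts a single phase.

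The results do not rely on fine tuning to the nearest-neighbour Ising model. Suppose we add a uniform detuning and further XXZ couplings of any range, with total strength $V$ per site. A term of norm $V_0$ that touches one or two boxes adds at most $CV_0B/\Gamma p_0^2$ to the right side of Eq.~\eqref{mult}. Together such terms add $Cl\Lambda VB/\Gamma p_0^2$. Eq.~\eqref{faults} therefore still holds if $V\le c\Gamma^2/\Omega$, with $c$ depending on $\epsilon$. The added terms conserve the number of excitations, so the vacuum remains steady at $J=\infty$. The lower bound on the density of a ring, and the closing of the gap in Eq.~\eqref{gap}, then follow as before.

Several questions remain open. The allowed perturbations are too weak to include the full $1/r^3$ tail, or an XY coupling comparable to $J$, so we have not settled the whole phase diagram of Ref.~\cite{Parmee2019}. Eq.~\eqref{gap} takes $J\to\infty$ before $N\to\infty$. At finite $J$ we prove a lower bound on the relaxation time that grows linearly with $J$, but we do not decide whether the gap closes. We expect that it does not, and that the polarised phase eventually gives way to the active phase by nucleation. Finally, $\Lambda_0$ comes from a compactness argument, so we have no numerical upper bound on the critical drive. It would be interesting to locate the transition and find its critical exponents.

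\section{Conclusions}\label{conc}
We have shown that the driven dissipative Ising chain has an active steady state in the thermodynamic limit, uniformly in the coupling, once the drive is large compared to the decay and small compared to the coupling. A polarised phase coexists with it for a time that diverges with the coupling. In the strong-coupling limit the chain has a transition from a gapped phase with a unique steady state to a bistable phase whose Liouvillian gap closes exponentially in the system size. Coherent drive and single-site decay are thus enough to produce a dissipative phase transition in one dimension.

\end{document}
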